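\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[centering,margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pj}{\mathcal{P}}
\newcommand{\appr}{\mathrm{appr}(\A)^{cc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\,\overline{\otimes}\,}

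\title{The Asymptotic Bicommutant Theorem in Type II Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the relative approximate bicommutant of every separable unital $C^*$-subalgebra of a factor without minimal projections, and use the formula to settle a conjecture of Hadwin, Ma and Shen. The asymptotic bicommutant theorem holds in a type $\mathrm{II}_1$ factor if and only if the reducible operators are norm-dense. It holds in McDuff factors and fails in non-$\Gamma$ factors, but for nuclear subalgebras it holds in every factor. We also show that the almost invariant projections of an operator in a type $\mathrm{II}_1$ factor determine exactly the closed algebra of its rational functions.
\end{abstract}

\section{Introduction}

Halmos asked in \cite[Problem 8]{Hal} whether every Hilbert space operator is a norm limit of reducible operators. Voiculescu \cite{Voi} answered this with his noncommutative Weyl--von Neumann theorem. Hadwin \cite{Had} then proved that a separable unital $C^*$-subalgebra of $\B(\Hs)$ can be recovered from the projections that almost commute with it. In this paper we study the second statement in factors of type II, where it turns out to be tightly bound to the first.

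Throughout, factors have separable predual and subalgebras contain the identity, unless we say otherwise. An operator in a factor $\M$ is \emph{reducible} if it commutes with a projection in $\M$ other than $0$ and $1$. Let $\A$ be a separable $C^*$-subalgebra of $\M$. Its \emph{relative approximate bicommutant} $\appr$ consists of those $T\in\M$ such that $\|[T,P_n]\|\to0$ whenever $P_n$ are projections in $\M$ with $\|[a,P_n]\|\to0$ for all $a\in\A$.

Hadwin, Ma and Shen \cite{HMS} extended Voiculescu's theorem to properly infinite factors. They deduced that reducible operators are dense in these factors, and that $\appr=\A$ in type III. Their methods do not give the latter result in type II, and they made two conjectures \cite[Conjectures 1.1 and 1.2]{HMS}:
\begin{enumerate}
\item[(C1)] the reducible operators are nowhere dense in every finite factor;
\item[(C2)] $\appr=\A$ for every separable $C^*$-subalgebra $\A$ of every factor.
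\end{enumerate}
They singled out nuclear subalgebras as a case in which (C2) should be true. Abelian subalgebras were treated in \cite{Had14}, and (C1) was proved for non-$\Gamma$ factors by Shen and Shi \cite{SS}.

Our main result computes $\appr$ with no assumption on $\A$. Let $\Pj(\A)$ be the set of projections in the norm ultrapower $\M_\omega$ that commute with $\A$. For $P\in\Pj(\A)$, put $P^\perp=1-P$ and $\I_P=\{a\in\A\colon aP=0\}$. For a closed ideal $\I$ of $\A$, let $\her(\I)$ be the closed linear span of $\I\M\I$.

\medskip
\textsc{Theorem} \ref{thm formula}. {\em Let $\M$ be a factor without minimal projections, and $\A$ a separable $C^*$-subalgebra of $\M$. Then}
\[
\appr=\bigcap_{P\in\Pj(\A)}\big(\A+\her(\I_P)+\her(\I_{P^\perp})\big).
\]

So only the kernels of the approximate direct summands of $\A$ matter. If $\A$ is simple, $\appr$ is either $\A$ or all of $\M$. A single projection with $\I_P=\I_{P^\perp}=0$ forces $\appr=\A$, and we show in Theorem \ref{thm distance} that it even gives the \emph{distance formula}
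\begin{equation}\label{eq distance}
\max_{Q\in\Pj(\A)}\|Q^\perp TQ\|=\dist(T,\A)\quad\text{for all }T\in\M.
\end{equation}
It follows that for each type $\mathrm{II}_1$ factor exactly one of (C1) and (C2) is true.

\medskip
\textsc{Theorem} \ref{thm equivalence}. {\em For a type $\mathrm{II}_1$ factor $\M$, the following are equivalent.
\begin{enumerate}
\item The reducible operators are norm-dense in $\M$.
\item The reducible operators are norm-dense in some ball of $\M$.
\item $\Pj(\A)\ne\{0,1\}$ for every separable $C^*$-subalgebra $\A$.
\item Formula \eqref{eq distance} holds for every separable $C^*$-subalgebra $\A$.
\item $\appr=\A$ for every separable $C^*$-subalgebra $\A$.
\end{enumerate}}
\medskip

In view of \cite{SS}, (C2) fails in every non-$\Gamma$ factor of type $\mathrm{II}_1$. It also fails in their type $\mathrm{II}_\infty$ amplifications (Corollary \ref{cor infinite}). In the positive direction, we confirm the nuclear case in full. Recall that $\M$ is \emph{McDuff} if $\M\cong\M\vt\mathcal R$, where $\mathcal R$ is the hyperfinite $\mathrm{II}_1$ factor.

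\medskip
\textsc{Theorem} \ref{thm positive}. {\em Let $\M$ be a factor without minimal projections, and $\A$ a separable $C^*$-subalgebra of $\M$. Suppose that $\A''$ is injective (for instance, $\A$ is nuclear), or that $\M$ is McDuff. Then \eqref{eq distance} holds and $\appr=\A$.}
\medskip

In particular, it is (C2) rather than (C1) that holds in $\mathcal R$. Approximation by reducible operators in a particular $C^*$-subalgebra of $\mathcal R$ was obtained in \cite{FJMS}. Our results do not give an intrinsic description of the factors satisfying the conditions of Theorem \ref{thm equivalence}. The McDuff property is sufficient and property $\Gamma$ is necessary, but we do not know whether the McDuff property is necessary.

In type III, the bicommutant theorem was deduced from a distance formula for non-selfadjoint algebras \cite[Lemma 5.6]{HMS}. That formula is false in every type $\mathrm{II}_1$ factor, and for one operator we find what replaces it. Let $R(T)$ be the norm closure of the rational functions of $T$ with poles off its spectrum.

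\medskip
\textsc{Theorem} \ref{thm rational}. {\em Let $\M$ be a type $\mathrm{II}_1$ factor and $T,X\in\M$. Then $\dist(X,R(T))$ is the maximum of $\|Q^\perp XQ\|$ over all projections $Q\in\M_\omega$ with $Q^\perp TQ=0$.}
\medskip

The closest earlier result to Theorem \ref{thm formula} is Farah's theorem \cite{Far} that a separable subalgebra of an ultrapower of a simple unital $C^*$-algebra equals its relative bicommutant. There the whole relative commutant is available, whereas we may use only its projections, and there need not be any nontrivial ones. Our tools have known sources. Proposition \ref{prop embed} is a form of Glimm's lemma, proved by excision as in \cite{HMS}. The gluing in Section \ref{sec split} combines Arveson's quasicentral partitions of unity \cite{Arv} with Berg's gradual exchange \cite{Berg}. Lemma \ref{lem generic} adapts the sparse matrix method of \cite{Shen} to the norm topology.

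Section \ref{sec prelim} contains preliminaries. In Section \ref{sec main} we transfer projections from representations to $\M_\omega$, and in Section \ref{sec formula} we compute the approximate bicommutant. Section \ref{sec split} constructs almost commuting projections. The applications to reducible operators and to almost invariant projections are in Section \ref{sec appl}.

\section{Preliminaries}\label{sec prelim}

\subsection{Norm Ultrapowers}

Fix a free ultrafilter $\omega$ on $\mathbb N$. The $C^*$-algebra $\M_\omega$ is the quotient of $\ell^\infty(\M)$ by the sequences whose norms tend to $0$ along $\omega$. It contains $\M$ as the constant sequences. Its projections lift to sequences of projections, and a sequence of nonzero projections defines a nonzero element. By passing to subsequences, we see that for separable $\A\subseteq\M$,
\[
\appr=\{T\in\M\colon TP=PT\text{ for all }P\in\Pj(\A)\}.
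\]
In particular, $\appr$ is a $C^*$-algebra containing $\A$.

We use the following diagonal argument, called \emph{saturation} \cite[Lemma A.1]{Kir}. Consider countably many conditions $\|f(X_1,X_2,\dots)\|\in J$ on contractions $X_i\in\M_\omega$, where each $f$ is a $*$-polynomial with coefficients in $\M_\omega$ and each $J$ is a closed interval. If every finite set of conditions can be met up to an arbitrarily small error, then all of them can be met simultaneously.

\subsection{Approximate Summands}

For $P\in\Pj(\A)$, the map $a\mapsto aP$ is a $*$-homomorphism with kernel $\I_P$. Since $\I_P\cap\I_{P^\perp}=0$, the algebras $\her(\I_P)$ and $\her(\I_{P^\perp})$ are orthogonal. Both are stable under multiplication by $\A$. Hence
\[
\A_P=\A+\her(\I_P)+\her(\I_{P^\perp})
\]
is a $C^*$-subalgebra of $\M$. Since $P$ annihilates $\her(\I_P)$ and acts as the identity on $\her(\I_{P^\perp})$, it commutes with $\A_P$.

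\begin{definition}
A projection $P\in\Pj(\A)$ \emph{splits} $\A$ if $\I_P=\I_{P^\perp}=0$.
\end{definition}

Let $\K_\M$ be the closed ideal generated by the finite projections of $\M$. We need one consequence of the generalized Voiculescu theorem.

\begin{lemma}\label{lem HMS}
Let $\M$ be a properly infinite factor, and $\A$ a separable $C^*$-subalgebra with $\A\cap\K_\M=0$. Then some projection splits $\A$.
\end{lemma}

\begin{proof}
Let $\rho$ be a faithful unital $*$-homomorphism from $\A$ into a type $\mathrm I_\infty$ subfactor. By \cite[Theorem 4.3]{HMS}, there are isometries $V_n\in M_2(\M)$ with range projection $1\oplus0$ such that $\|V_n^*(a\oplus0)V_n-a\oplus\rho(a)\|\to0$ for $a\in\A$. Define $P=(P_n)$ by $P_n\oplus0=V_n(0\oplus1)V_n^*$.
\end{proof}

\subsection{Cutting down Projections}

Part (2) of the next lemma is a variant of \cite[Lemma 2.8]{HMS}.

\begin{lemma}\label{lem cut}
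Let $\M$ be a factor without minimal projections, and $p,q$ nonzero projections in $\M_\omega$.
\begin{enumerate}
\item $p$ and $q$ have equivalent nonzero subprojections.
\item For a finite set $\F\subseteq\M_\omega$, there are nonzero projections $p'\le p$ and $q'\le q$ with $p'\F q'=\{0\}$.
\item If $h\in\M_\omega$ is positive of norm one, then $he=e$ for some nonzero projection $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue in each coordinate. Part (1) is the comparison theorem. For (3), take spectral projections near the top of the spectrum.

For (2), by induction it suffices to treat $p,q,x\in\M$ with $pxq\neq0$. Let $pxq=vh$ be the polar decomposition and $q_0=v^*v$. A maximal abelian subalgebra of $q_0\M q_0$ containing $h$ has no minimal projections. So $q_0=q_1+q_2$ with nonzero projections $q_1,q_2$ commuting with $h$. For $p'=vq_1v^*$ and $q'=q_2$ we get $p'xq'=vq_1hq_2=0$.
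\end{proof}

\section{Main Approximation Theorems}\label{sec main}

In Sections \ref{sec main} and \ref{sec formula}, $\M$ is a factor without minimal projections. In type $\mathrm{II}_1$, a representation usually cannot be split off as a direct summand. Its compact operators can still be placed in $\M_\omega$.

\begin{proposition}\label{prop embed}
Let $\B$ be a separable $C^*$-subalgebra of $\M_\omega$, and $\sigma$ a unital representation of $\B$ on a separable Hilbert space $\Hs$. Then there is an injective $*$-homomorphism $\iota\colon\K(\Hs)\to\M_\omega$ such that
\[
b\,\iota(k)=\iota(\sigma(b)k)\quad\text{for all }b\in\B,\ k\in\K(\Hs).
\]
\end{proposition}

\begin{proof}
Call a linear map $\theta=[\theta_{ij}]\colon\B\to M_m(\mathbb C)$ \emph{local} if, for every finite set $\F\subseteq\B$ and every $\eps>0$, there are a nonzero projection $e$ and elements $v_1,\dots,v_m\in\M_\omega e$ with
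\[
\|v_i^*bv_j-\theta_{ij}(b)e\|<\eps\quad\text{for all }b\in\F\text{ and all }i,j.
\]
By multiplying the $v_i$ on the right by a partial isometry, we may replace $e$ by any nonzero projection subequivalent to it.

Pointwise limits and positive multiples of local maps are local. So are sums. Indeed, let $(e,v_i)$ and $(e',v_i')$ serve for $\theta$ and $\theta'$, with $\F=\F^*$. By Lemma \ref{lem cut}(2), we may shrink $e$ and $e'$ so that $v_i^*\F v_j'=\{0\}$ for all $i,j$. By Lemma \ref{lem cut}(1), we may then arrange that $e=e'$. Now $(e,v_i+v_i')$ serves for $\theta+\theta'$.

Let $f$ be a pure state of $\B$ and $b_1,\dots,b_m\in\B$. By excision \cite[Proposition 2.2]{AAP}, there is a positive $h\in\B$ of norm one such that $\|h(y-f(y))h\|<\eps$ for all $y=b_i^*bb_j$ with $b\in\F$. Take $e$ as in Lemma \ref{lem cut}(3) and put $v_i=b_ie$. This shows that $b\mapsto[f(b_i^*bb_j)]$ is local.

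Given $\xi_1,\dots,\xi_m\in\Hs$, the functional $[y_{ij}]\mapsto\sum_{i,j}\langle\sigma(y_{ij})\xi_j,\xi_i\rangle$ on $M_m(\B)$ is positive. It is therefore a weak$^*$ limit of positive combinations of pure states. By Kadison's transitivity theorem, each pure state of $M_m(\B)$ has the form $[y_{ij}]\mapsto\sum_{i,j}f(b_i^*y_{ij}b_j)$ with $f$ pure. Hence $b\mapsto[\langle\sigma(b)\xi_j,\xi_i\rangle]$ is local.

Apply this to the initial segments of an orthonormal basis $(\xi_i)$. Saturation gives a nonzero projection $e$ and $v_i\in\M_\omega e$ with $v_i^*bv_j=\langle\sigma(b)\xi_j,\xi_i\rangle e$ for all $b,i,j$. So $\xi_i\mapsto v_i$ extends to a linear isometry $V\colon\Hs\to\M_\omega e$ with
\[
V(\eta)^*bV(\xi)=\langle\sigma(b)\xi,\eta\rangle e .
\]
Expanding $x^*x$ for $x=bV(\xi)-V(\sigma(b)\xi)$ gives $x=0$. The elements $v_iv_j^*$ are nonzero matrix units. They define $\iota$, which sends the rank one operator $\langle\,\cdot\,,\eta\rangle\xi$ to $V(\xi)V(\eta)^*$.
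\end{proof}

We use $\iota$ to modify a given almost commuting projection.

\begin{proposition}\label{prop transfer}
Let $\A\subseteq\M$ be a separable $C^*$-subalgebra, $T\in\M$ and $P\in\Pj(\A)$. Let $\sigma$ be a unital representation of $\B=C^*(\A,T,P)$. Let $u$ be a unitary in $\sigma(\A)'$, and put $q=u\sigma(P)u^*$. Then there is $Q\in\Pj(\A)$ with
\[
\|Q^\perp TQ\|\ge\|q^\perp\sigma(T)q\|.
\]
\end{proposition}

\begin{proof}
Write $u=e^{is}$ with $s=s^*\in\sigma(\A)'$, and put $p=\sigma(P)$. We restrict to a separable subspace $\Hs$ that reduces $\sigma(\B)$ and $s$ and on which $q^\perp\sigma(T)q$ has the same norm. Take $\iota$ from Proposition \ref{prop embed}.

Let $(k_n)$ be an approximate unit of $\K(\Hs)$ that is quasicentral for $\sigma(\A)$ \cite{Arv}. Put $s_n=k_nsk_n$ and $q_n=e^{is_n}pe^{-is_n}$. Then $q_n-p$ is compact, $q_n\to q$ strongly, and $\|[\sigma(a),q_n]\|\to0$ for $a\in\A$. Define
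\[
Q_n=P+\iota(q_n-p).
\]
With $k=q_n-p$, we have $Q_n^2=P+\iota(pk+kp+k^2)=Q_n$, so $Q_n$ is a projection. For $a\in\A$,
\[
[a,Q_n]=\iota([\sigma(a),q_n])\longrightarrow0.
\]
For every compact $k$, we have $Q_n^\perp TQ_n\,\iota(k)=\iota(q_n^\perp\sigma(T)q_nk)$. Therefore
\[
\liminf_n\|Q_n^\perp TQ_n\|\ge\liminf_n\|q_n^\perp\sigma(T)q_n\|\ge\|q^\perp\sigma(T)q\|.
\]
Saturation now produces $Q$.
\end{proof}

\section{The Approximate Bicommutant}\label{sec formula}

Given $T\in\M$ and $P\in\Pj(\A)$, let $\B=C^*(\A,T,P)$ act on the space $\Hs_0$ of its universal representation. The weak closure of a $C^*$-subalgebra of $\B$ is then its bidual. Let $\Z$ be the commutant of $\A$ on $\Hs_0$, and let $c(P)$ be the central carrier of $P$ in $\Z$.

The kernel of $x\mapsto xP$ on $\A^{**}$ is $\A^{**}(1-c(P))$. This map is the normal extension of a $*$-homomorphism $\A\to\B$ with kernel $\I_P$. Thus
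\begin{equation}\label{eq carrier}
\I_P^{**}=\A^{**}(1-c(P)),\qquad \I_{P^\perp}^{**}=\A^{**}(1-c(P^\perp)).
\end{equation}

\begin{theorem}\label{thm formula}
Let $\M$ be a factor without minimal projections, and $\A$ a separable $C^*$-subalgebra of $\M$. Then
\[
\appr=\bigcap_{P\in\Pj(\A)}\big(\A+\her(\I_P)+\her(\I_{P^\perp})\big).
\]
\end{theorem}

\begin{proof}
Since $\A_P$ commutes with $P$, the right side is contained in the left. Conversely, let $T\in\appr$ be selfadjoint and $P\in\Pj(\A)$. We must show that $T\in\A_P$.

Let $\mathcal W$ be the von Neumann algebra generated by the projections $uPu^*$, where $u$ is a unitary in $\Z$. By Proposition \ref{prop transfer}, $T$ commutes with $\mathcal W$. Differentiating $e^{its}Pe^{-its}$ shows that $[P,s]\in\mathcal W$ for selfadjoint $s\in\Z$, and hence for all $s\in\Z$. So $\mathcal W$ contains $P\Z P^\perp$ and $P^\perp\Z P$. The products of these two spaces span weakly dense subspaces of $c(P^\perp)P\Z P$ and $c(P)P^\perp\Z P^\perp$. Consequently
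\[
\mathcal W\supseteq z\Z,\qquad\text{where }z=c(P)c(P^\perp).
\]
It follows that $T$ commutes with $z$ and that $Tz\in\A^{**}z$.

By \eqref{eq carrier}, an approximate unit $(\ell_\alpha)$ of the ideal $\mathcal L=\I_P+\I_{P^\perp}$ converges strongly to $1-z$. Hence $T=Tz+\lim_\alpha\ell_\alpha T\ell_\alpha$ lies in the weak closure of the subspace $\A+\operatorname{span}(\mathcal LT\mathcal L)$ of $\B$. By the Hahn--Banach theorem, it lies in the norm closure.

If $\ell\in\I_P$ and $\ell'\in\I_{P^\perp}$, then $\ell T\ell'=\ell TP\ell'=\ell PT\ell'=0$, and likewise $\ell'T\ell=0$. Thus $\mathcal LT\mathcal L\subseteq\her(\I_P)+\her(\I_{P^\perp})$, and $T\in\A_P$.
\end{proof}

\begin{theorem}\label{thm distance}
If some projection splits $\A$, then the distance formula \eqref{eq distance} holds. In particular, $\appr=\A$.
\end{theorem}

\begin{proof}
For $Q\in\Pj(\A)$ and $a\in\A$, we have $\|Q^\perp TQ\|=\|Q^\perp(T-a)Q\|\le\|T-a\|$. For the reverse inequality, let $P$ split $\A$ and suppose that $d=\dist(T,\A)>0$. By \eqref{eq carrier}, $c(P)=c(P^\perp)=1$.

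There is a functional of norm one on $\B$ that vanishes on $\A$ and equals $d$ at $T$. Write it as $\langle\,\cdot\,\xi,\eta\rangle$ with unit vectors $\xi,\eta\in\Hs_0$. The projection $r$ onto $\overline{\A\xi}$ belongs to $\Z$, and $\|r^\perp Tr\|\ge d$.

Let $\Lambda$ be an infinite set with $|\Lambda|\ge\dim\Hs_0$. In $\B(\ell^2\Lambda)$, write $1=g_0+g_1+g_2$ with projections $g_i\sim1$. Put
\[
q=r\otimes g_0+1\otimes g_1\in\Z\vt\B(\ell^2\Lambda).
\]
Both $q$ and $q^\perp$ are equivalent to the identity. So is $P\otimes1$, because the identity of $\Z$ is a sum of at most $|\Lambda|$ projections subequivalent to $P$. The same holds for $P^\perp\otimes1$. Hence $q$ is unitarily equivalent to $P\otimes1$ in $\Z\vt\B(\ell^2\Lambda)$. Proposition \ref{prop transfer}, applied to $\sigma(b)=b\otimes1$, gives $Q\in\Pj(\A)$ with $\|Q^\perp TQ\|\ge\|r^\perp Tr\|\ge d$.
\end{proof}

\begin{corollary}\label{cor simple}
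If $\A$ is simple, then $\appr$ equals $\A$ or $\M$.
\end{corollary}

\begin{proof}
Either $\Pj(\A)=\{0,1\}$, or it contains a nontrivial projection. Such a projection splits $\A$.
\end{proof}

\section{Splitting Projections}\label{sec split}

For a faithful normal state $\varphi$ on $\M$, let $\M_\varphi$ be its centralizer and put $\|x\|_\varphi=\varphi(x^*x)^{1/2}$. A \emph{Pauli pair} is a pair of anticommuting selfadjoint unitaries. A type $\mathrm{II}_1$ von Neumann algebra contains a Pauli pair, and any two of them are unitarily conjugate.

The next proposition turns approximate commutation in $\|\cdot\|_\varphi$ into approximate commutation in norm. We move slowly through better and better Pauli pairs, and use each one only where its commutators are small.

\begin{proposition}\label{prop glue}
Let $\N_1\subseteq\N_2\subseteq\cdots$ be von Neumann subalgebras of a factor $\M$ such that each $\N_n'\cap\M$ is of type $\mathrm{II}_1$ and is contained in $\M_\varphi$. Then every separable $C^*$-subalgebra $\A$ of $(\bigcup_n\N_n)''$ has a splitting projection.
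\end{proposition}

\begin{proof}
Let $\F=\F^*$ be a finite set of unitaries in $\A$, and $\eps>0$. We construct selfadjoint contractions $Y_1,Y_2\in\M$ such that
\begin{equation}\label{eq goal}
\|[x,Y_i]\|\le6\eps\ \ (x\in\F),\qquad\|Y_i^2-1\|\le11\eps,\qquad\|Y_1Y_2+Y_2Y_1\|\le22\eps.
\end{equation}
This suffices. By saturation, there is then a Pauli pair $(Y_1,Y_2)$ in $\M_\omega$ commuting with $\A$. The projection $P=(1+Y_1)/2$ satisfies $Y_2PY_2=P^\perp$. So $\I_P=\I_{P^\perp}$, and both ideals vanish.

\smallskip
\textbf{Step 1: constants.}
Consider an alphabet whose letters are the elements of $\F$ and symbols $S_i^{(k)}$, where $i=1,2$ and $k\ge0$. Give the letters weights $\lambda(u)>0$ of total sum at most $1/2$, with $\lambda(x^*)=\lambda(x)$ for $x\in\F$. Extend $\lambda$ multiplicatively to words.

Take consecutive compact intervals $J_0,J_1,\dots$ with $\bigcup_{k\ge1}J_k=[0,\infty)$. Fix a smooth step function $\vartheta$ rising from $0$ to $\pi/2$, and rescale it to each interval. Let $f_k$ equal $\sin\vartheta$ on $J_k$, $\cos\vartheta$ on $J_{k+1}$, and $0$ elsewhere. Then $\sum_kf_k^2=1$ on $[0,\infty)$, and $f_kf_l=0$ when $|k-l|\ge2$.

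Write $f_k(s)=\int\widehat f_k(t)e^{its}\,dt$. Applying the Fourier transform to $f_k'$ gives
\[
\int|t\widehat f_k(t)|\,dt\le C\big(|J_k|^{-1}+|J_{k+1}|^{-1}\big).
\]
So we can choose the intervals long enough that
\begin{equation}\label{eq fourier}
|\log\lambda(u)|\int|t\widehat f_k(t)|\,dt\le\eps2^{-k}\quad\text{for }u\in\F\cup\{S_i^{(j)}\colon j\le k+1\}.
\end{equation}
Let $b_k$ be the right endpoint of $J_{k+1}$, and put $C_k=e^{b_k}/\eps^2$.

Whenever selfadjoint unitaries in $\M_\varphi$ are substituted for the symbols $S_i^{(k)}$, define
\[
\Psi(y)=\sum_w\lambda(w)\,wyw^*,
\]
where $w$ runs over all words, including the empty one. For $y\ge0$ and every letter $u$,
\begin{equation}\label{eq Psi}
y\le\Psi(y),\qquad\lambda(u)\,u\Psi(y)u^*\le\Psi(y).
\end{equation}
There are numbers $\delta_k>0$, \emph{independent of the substitution}, such that
\begin{equation}\label{eq delta}
0\le y\le8|\F|\ \text{ and }\ \varphi(y)<\delta_k\quad\Longrightarrow\quad\varphi(\Psi(y))\le2^{-k}/C_k .
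\end{equation}
To see this, note that the words of length greater than $r$ have total weight at most $2^{-r}$. Conjugation by $S_i^{(k)}$ preserves $\varphi$. For each of the finitely many $x\in\F$, normality and faithfulness show that $\varphi(xyx^*)\to0$ as $\varphi(y)\to0$, for $y$ positive and bounded. By induction on the length, $\varphi(wyw^*)\to0$ uniformly over all words of length at most $r$ and all substitutions.

\smallskip
\textbf{Step 2: a slow sequence of Pauli pairs.}
If $S$ is a unitary in $\N_n'\cap\M$ and $x'\in\N_n$, then $\|[x,S]\|_\varphi\le2\|x-x'\|_\varphi$, because $S\in\M_\varphi$. Fix an integer $L\ge2\pi/\eps$. We can therefore choose $n_0\le n_1\le\cdots$ so that every Pauli pair $(S_1,S_2)$ in $\N_{n_j}'\cap\M$ satisfies
\[
\sum_{x\in\F}\sum_{i=1}^2\|[x,S_i]\|_\varphi^2<\delta_k\quad\text{for all }k\le(j+1)L.
\]
Choose a Pauli pair $(S_1^{(jL)},S_2^{(jL)})$ in $\N_{n_j}'\cap\M$ for each $j$. The pairs chosen for $j$ and $j+1$ are conjugate by some $e^{iH}$, where $H\in\N_{n_j}'\cap\M$ is selfadjoint and $\|H\|\le\pi$. For $0<t<L$, put
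\[
S_i^{(jL+t)}=e^{itH/L}S_i^{(jL)}e^{-itH/L}.
\]
Then $\|S_i^{(k+1)}-S_i^{(k)}\|\le\eps$ for all $k$. Moreover,
\[
y_k=\sum_{x\in\F}\sum_{i=1}^2[x,S_i^{(k)}]^*[x,S_i^{(k)}]
\]
satisfies the hypotheses of \eqref{eq delta}.

\smallskip
\textbf{Step 3: a partition of unity.}
Put $\Omega_K=1+\sum_{k\le K}C_k\Psi(y_k)$, so that $\varphi(\Omega_K)\le3$. Applying \eqref{eq Psi} to a letter $u$ and to $u^*$ gives
\[
\lambda(u)\Omega_K\le u\Omega_Ku^*\le\lambda(u)^{-1}\Omega_K.
\]
Since the logarithm is operator monotone, $\|[u,\log\Omega_K]\|\le|\log\lambda(u)|$. Thus $\|[u,f_k(\log\Omega_K)]\|\le\eps2^{-k}$ for $u$ as in \eqref{eq fourier}. For $K\ge k$ we have $y_k\le\Omega_K/C_k$, and so
\[
\|[x,S_i^{(k)}]f_k(\log\Omega_K)\|^2\le e^{b_k}/C_k=\eps^2.
\]

The operators $\Omega_K^{-1}$ decrease strongly to some $D\ge0$. For $t>0$ we have $(1+t\Omega_K^{-1})^{-1}\le\Omega_K/t$, whence $\varphi((1+tD)^{-1})\le3/t$. It follows that $D$ is injective. The function $s\mapsto f_k(-\log s)$ extends continuously by zero to $s=0$. So $f_k(\log\Omega_K)$ converges strongly to $E_k=f_k(-\log D)$. These commuting positive contractions satisfy $\sum_kE_k^2=1$, and $E_kE_l=0$ for $|k-l|\ge2$. Passing to the limit in the estimates above gives
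\begin{align}
\|[u,E_k]\|&\le\eps2^{-k}&&\text{for }u\in\F\cup\{S_i^{(j)}\colon j\le k+1\},\label{eq comm}\\
\|[x,S_i^{(k)}]E_k\|&\le\eps&&\text{for }x\in\F.\label{eq good}
\end{align}

\smallskip
\textbf{Step 4: gluing.}
The map $\Theta((z_k))=\sum_kE_kz_kE_k$ from $\ell^\infty(\M)$ to $\M$ is unital and completely positive. Put $Y_i=\Theta((S_i^{(k)}))$. For $x\in\F$,
\[
[x,Y_i]=\sum_k[x,E_k]S_i^{(k)}E_k+\sum_kE_k[x,S_i^{(k)}]E_k+\sum_kE_kS_i^{(k)}[x,E_k].
\]
By \eqref{eq comm}, each outer sum has norm at most $2\eps$. So does the middle sum, by \eqref{eq good}, since its terms of either parity have orthogonal supports. This proves the first inequality in \eqref{eq goal}.

Next, $Y_iE_l=\sum_{|k-l|\le1}E_kS_i^{(k)}E_kE_l$. Move $E_l$ to the left, at a cost of $\eps2^{-l}$ by \eqref{eq comm}. Put
\[
z_{il}=\sum_{|k-l|\le1}E_k(S_i^{(k)}-S_i^{(l)})E_k,\qquad\text{so that }\|z_{il}\|\le\eps.
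\]
Replace each remaining term $E_kS_i^{(l)}E_k$ by $E_k^2S_i^{(l)}$, at a total cost of at most $4\eps2^{-l}$. We obtain
\[
Y_iE_l=E_l(S_i^{(l)}+z_{il})+t_{il},\qquad\|t_{il}\|\le5\eps2^{-l}.
\]
Multiplying by $S_j^{(l)}E_l$ and summing over $l$ gives
\[
\big\|Y_iY_j-\Theta\big((S_i^{(l)}S_j^{(l)})_l\big)\big\|\le\eps+10\eps .
\]
The other two inequalities in \eqref{eq goal} follow.
\end{proof}

\begin{theorem}\label{thm positive}
Let $\M$ be a factor without minimal projections, and $\A$ a separable $C^*$-subalgebra of $\M$. Suppose that $\A''$ is injective (for instance, $\A$ is nuclear), or that $\M$ is McDuff. Then \eqref{eq distance} holds and $\appr=\A$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm distance}, it is enough to find a splitting projection. If $\M=\M_0\vt\mathcal R$, apply Proposition \ref{prop glue} with $\varphi=\varphi_0\otimes\tau$ and $\N_n=\M_0\otimes M_{2^n}(\mathbb C)$, where $\varphi_0$ is any faithful normal state on $\M_0$.

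Now suppose that $\N=\A''$ is injective. Type III is covered by Lemma \ref{lem HMS}, so let $\M$ be of type II with trace $\Tr$. Let $z$ be the supremum of the projections of finite trace in $\N$. It is central in $\N$. The sum of a splitting projection for $\A z\subseteq z\M z$ and one for $\A z^\perp\subseteq z^\perp\M z^\perp$ splits $\A$. So we may treat the two parts separately.

If $z^\perp\ne0$, it is an infinite projection of $\M$. Moreover $\N z^\perp\cap\K_\M=0$, since a nonzero element of this intersection would have a nonzero finite spectral projection under $z^\perp$. Lemma \ref{lem HMS} applies to this part.

For the other part, every nonzero central projection of $\N z$ majorizes a nonzero one that is a sum of one, or of countably many, equivalent projections of finite trace in $\N$. Indeed, take a nonzero projection $p\in\N$ of finite trace under it. After cutting by a central projection, the central carrier $c$ of $p$ is either finite or properly infinite in $\N$. In the first case, a central piece of $c$ is covered by finitely many copies of $p$, and so has finite trace. In the second case, $c$ is a sum of countably many copies of $p$. A maximality argument now gives
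\[
\N z=\bigoplus_i\,p_i\N p_i\vt\B(\Hs_i),\qquad\Tr(p_i)<\infty.
\]
By Connes' theorem \cite{Con}, each $p_i\N p_i$ is generated by an increasing sequence of finite-dimensional subalgebras $\mathcal D_{i,n}$. Put $\N_n=\bigoplus_i\mathcal D_{i,n}\vt\B(\Hs_i)$. Its relative commutant in $z\M z$ is
\[
\bigoplus_i(\mathcal D_{i,n}'\cap p_i\M p_i)\otimes1,
\]
which is of type $\mathrm{II}_1$. Choose $d=\sum_{i,j}\mu_{ij}\,p_i\otimes e_{jj}$, with bounded coefficients $\mu_{ij}>0$ and $\Tr(d)=1$. As $d$ belongs to every $\N_n$, these relative commutants lie in the centralizer of $\varphi=\Tr(d\,\cdot)$. Proposition \ref{prop glue} applies in $z\M z$.
\end{proof}

For factors of type I, the equality $\appr=\A$ is Hadwin's theorem \cite{Had}. So (C2) holds for nuclear subalgebras of all factors.

\section{Applications}\label{sec appl}

\subsection{Reducible Operators}

To pass from one operator to a separable algebra, we need a norm version of the fact that factors with property $\Gamma$ are singly generated \cite{GP,Shen}. Here $C^*(T)$ denotes the unital $C^*$-algebra generated by $T$.

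\begin{lemma}\label{lem generic}
Let $\M$ be a type $\mathrm{II}_1$ factor with property $\Gamma$, and $\A$ a separable $C^*$-subalgebra. Then $\{T\in\M\colon\A\subseteq C^*(T)\}$ is norm-dense in $\M$.
\end{lemma}

\begin{proof}
For $a=a^*$ and $\eps>0$, the set of $T$ with $\dist(a,C^*(T))<\eps$ is open. By Baire's theorem, it suffices to prove that it is dense. Start with $H_0+iK_0$, where $H_0,K_0$ are selfadjoint. We may assume that $H_0$ has finitely many spectral projections $r_1,\dots,r_s$.

The tracial central sequence algebra of $\M$ is diffuse \cite{Dix}. So there is a partition of unity into $16$ projections $z_j$ that commute with the $r_i$, satisfy $\tau(z_jr_i)=\tau(r_i)/16$, and commute with $a$ and $K_0$ as closely as we like in $\|\cdot\|_2$. Write $\M=M_{16}(\mathbb C)\otimes\N$ with $z_j=e_{jj}\otimes1$ and $r_i\in\N$. The off-diagonal entries of $a$ and $K_0$ then have arbitrarily small $2$-norm.

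Fix a small $\eta>0$ before choosing the $z_j$. For each off-diagonal entry $y$, let $q_y$ be the spectral projection of $|y|$ for $(\eta,\infty)$. Let $g\in\N$ be the supremum of the range projections of all $r_iq_y$. Then $g$ commutes with the $r_i$ and majorizes the $q_y$. Since $\tau(q_y)\le\|y\|_2^2/\eta^2$, we can arrange that $\tau(g)\le1/5$. Since $y^*$ is also an off-diagonal entry, $\|y-gyg\|\le2\eta$. Thus $a$ and $K_0$ are within $32\eta$ of selfadjoint operators $a'$ and $K'$ whose off-diagonal entries lie in $g\N g$.

Choose partial isometries $v_1,\dots,v_4\in\N$ with initial projection $g$, and with ranges orthogonal to each other and to $g$. We place the following elements of $\N$ in off-diagonal positions $(j,l)$, using each unordered pair $\{j,l\}$ at most once:
\begin{enumerate}
\item $1-g$ in the $15$ positions $(j,j+1)$;
\item $v_1$ in the $16$ positions $(l+2,l)$, with indices modulo $16$;
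\item $v_2,v_3,v_4$, and the $16$ elements $a'_{jj}-ga'_{jj}g$, in any free positions;
\item $34$ elements $\sum_{t=1}^4v_tb_t$ in any free positions, where the $b_t$ run through the $136$ operators $ga'_{jl}g$ with $j\le l$.
\end{enumerate}
This uses $84$ of the $120$ pairs, and every listed element $y$ satisfies $gyg=0$. For a small $\delta>0$, put
\[
K=K'+\delta\sum(e_{jl}\otimes y+e_{lj}\otimes y^*),
\]
summed over the list. Let $H$ be a small selfadjoint perturbation of $H_0$ that takes distinct scalar values on the nonzero projections among $e_{jj}\otimes r_ig$ and $e_{jj}\otimes r_i(1-g)$. Put $T=H+iK$.

Then $C^*(T)$ contains each $e_{jj}\otimes1$ and $1\otimes g$. Since $K_{jl}-gK_{jl}g=\delta y$, it contains every listed $e_{jl}\otimes y$. By (1), it contains $M_{16}(\mathbb C)\otimes(1-g)$. By (2), it then contains
\[
e_{lm}\otimes g=(e_{l+2,l}\otimes v_1)^*\,(e_{l+2,m+2}\otimes(1-g))\,(e_{m+2,m}\otimes v_1).
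\]
So it contains $M_{16}(\mathbb C)\otimes1$. Now (3) and (4) recover all entries of $a'$, and $a'\in C^*(T)$. Taking $\eta$ and $\delta$ small finishes the proof.
\end{proof}

\begin{theorem}\label{thm equivalence}
For a type $\mathrm{II}_1$ factor $\M$, the following are equivalent.
\begin{enumerate}
\item The reducible operators are norm-dense in $\M$.
\item The reducible operators are norm-dense in some ball of $\M$.
\item $\Pj(\A)\ne\{0,1\}$ for every separable $C^*$-subalgebra $\A$.
\item Formula \eqref{eq distance} holds for every separable $C^*$-subalgebra $\A$.
\item $\appr=\A$ for every separable $C^*$-subalgebra $\A$.
\end{enumerate}
These conditions hold if $\M$ is McDuff, and fail if $\M$ is non-$\Gamma$.
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2) and (4)$\Rightarrow$(5) are clear.

(2)$\Rightarrow$(3). Reducible operators are nowhere dense in a non-$\Gamma$ factor \cite{SS}, so $\M$ has property $\Gamma$. By Lemma \ref{lem generic}, there is $T$ in the given ball with $\A\subseteq C^*(T)$. Choose $T_n\to T$, with $T_n$ commuting with a nontrivial projection $P_n$. Then $(P_n)$ is a nontrivial element of $\Pj(\A)$.

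(3)$\Rightarrow$(4). Since $\M$ is a simple $C^*$-algebra, $\A$ is contained in a separable simple $C^*$-subalgebra $\B$ \cite[II.8.5.6]{Bla}. A nontrivial projection in $\Pj(\B)$ splits $\B$, and therefore splits $\A$. Apply Theorem \ref{thm distance}.

(5)$\Rightarrow$(1). Let $\A=C^*(T)$. As $\M$ is not norm separable, $\appr\neq\M$. So there is a nontrivial $(P_n)\in\Pj(\A)$. The reducible operators $P_nTP_n+P_n^\perp TP_n^\perp$ converge to $T$ along $\omega$.

The final assertion follows from Theorem \ref{thm positive} and \cite{SS}.
\end{proof}

Reducible operators are dense in every type $\mathrm{II}_\infty$ factor \cite[Theorem 5.1]{HMS}. This does not imply (C2) there.

\begin{corollary}\label{cor infinite}
If a type $\mathrm{II}_1$ factor $\N$ fails the conditions of Theorem \ref{thm equivalence}, then {\rm(C2)} fails in $\M=\N\vt\B(\ell^2)$.
\end{corollary}

\begin{proof}
Choose a separable $\A_0\subseteq\N$ with $\Pj(\A_0)=\{0,1\}$. Put $e=1\otimes e_{11}$ and $\A=\A_0\otimes e_{11}+\mathbb C1$. Every $P\in\Pj(\A)$ commutes with $e$ and satisfies $Pe\in\{0,e\}$. So $\appr$ contains the nonseparable algebra $e\M e$.
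\end{proof}

\subsection{Almost Invariant Projections}

We use the theorem of Apostol, Foia\c s and Voiculescu \cite{AFV}. Let $S$ be an operator on a separable infinite-dimensional Hilbert space, and suppose that no $S-\lambda$ is semi-Fredholm of negative index. Then there are finite rank projections $p_n\to1$ strongly with $\|p_n^\perp Sp_n\|\to0$.

\begin{theorem}\label{thm rational}
Let $\M$ be a type $\mathrm{II}_1$ factor and $T,X\in\M$. Then $\dist(X,R(T))$ is the maximum of $\|Q^\perp XQ\|$ over all projections $Q\in\M_\omega$ with $Q^\perp TQ=0$.
\end{theorem}

\begin{proof}
Suppose that $Q^\perp TQ=0$, and let $\lambda$ lie outside the spectrum of $T$. Then $(T-\lambda)Q$ is left invertible in $Q\M_\omega Q$. This algebra is an ultraproduct of finite factors, so left invertible elements are invertible. Hence $(T-\lambda)y=Q$ for some $y\in Q\M_\omega Q$, which gives $Q^\perp(T-\lambda)^{-1}Q=0$. It follows that $Q^\perp R(T)Q=\{0\}$ and $\|Q^\perp XQ\|\le\dist(X,R(T))$.

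Conversely, suppose that $d=\dist(X,R(T))>0$, and put $\B=C^*(T,X)$. Note that $R(T)\subseteq\B$. By the Hahn--Banach theorem, there are a representation $\sigma_0$ of $\B$ on a separable space and unit vectors $\xi,\eta$ such that
\[
\eta\perp\Hs_1:=\overline{\sigma_0(R(T))\xi},\qquad\langle\sigma_0(X)\xi,\eta\rangle=d.
\]
Let $\pi$ be a faithful representation of $\B$ of infinite multiplicity on a separable space $\Hs_2$. Put $\sigma=\sigma_0\oplus\pi$, and let $S$ be the restriction of $\sigma(T)$ to the invariant subspace $\Hs_1\oplus\Hs_2$.

If $\lambda$ is outside the spectrum of $T$, then $S-\lambda$ is invertible. Otherwise $T-\lambda$ is not left invertible, because $\M$ is finite. Then $\pi(T)-\lambda$ is not bounded below on any subspace of finite codimension. In neither case is $S-\lambda$ semi-Fredholm of negative index.

So there are finite rank projections $p_n$ that converge strongly to the projection onto $\Hs_1\oplus\Hs_2$, have range in this subspace, and satisfy $\|p_n^\perp\sigma(T)p_n\|\to0$. Since $p_n\eta=0$ and $p_n\xi\to\xi$, we have $\liminf_n\|p_n^\perp\sigma(X)p_n\|\ge d$. Take $\iota$ from Proposition \ref{prop embed} and put $Q_n=\iota(p_n)$. Then $Q_n^\perp bQ_n=\iota(p_n^\perp\sigma(b)p_n)$ for $b\in\B$. Saturation gives $Q$ with $Q^\perp TQ=0$ and $\|Q^\perp XQ\|\ge d$.
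\end{proof}

For example, let $T$ be a Haar unitary. Then $T^*\in R(T)$, although $T^*$ is at distance $1$ from the polynomials in $T$. Thus the non-selfadjoint distance formula of \cite[Lemma 5.6]{HMS} fails in every type $\mathrm{II}_1$ factor, including those in which \eqref{eq distance} holds for all separable $C^*$-subalgebras.

\begin{thebibliography}{99}

\bibitem{AAP} C. Akemann, J. Anderson and G. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. 38 (1986), 1239--1260.

\bibitem{AFV} C. Apostol, C. Foia\c s and D. Voiculescu, \emph{Some results on non-quasitriangular operators. IV}, Rev. Roumaine Math. Pures Appl. 18 (1973), 487--514.

\bibitem{Arv} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977), 329--355.

\bibitem{Berg} I. D. Berg, \emph{On approximation of normal operators by weighted shifts}, Michigan Math. J. 21 (1974), 377--383.

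\bibitem{Bla} B. Blackadar, \emph{Operator Algebras}, Encyclopaedia Math. Sci. 122, Springer, 2006.

\bibitem{Con} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

\bibitem{Dix} J. Dixmier, \emph{Quelques propri\'et\'es des suites centrales dans les facteurs de type $\mathrm{II}_1$}, Invent. Math. 7 (1969), 215--225.

\bibitem{FJMS} J. Fang, C. Jiang, M. Ma and R. Shi, \emph{A formal representation of shift structures in the hyperfinite type $\mathrm{II}_1$ factor}, arXiv:2610.22028.

\bibitem{Far} I. Farah, \emph{A new bicommutant theorem}, Pacific J. Math. 288 (2017), 69--85.

\bibitem{GP} L. Ge and S. Popa, \emph{On some decomposition properties for factors of type $\mathrm{II}_1$}, Duke Math. J. 94 (1998), 79--101.

\bibitem{Had} D. Hadwin, \emph{An asymptotic double commutant theorem for $C^*$-algebras}, Trans. Amer. Math. Soc. 244 (1978), 273--297.

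\bibitem{Had14} D. Hadwin, \emph{Approximate double commutants in von Neumann algebras and $C^*$-algebras}, Oper. Matrices 8 (2014), 623--633.

\bibitem{HMS} D. Hadwin, M. Ma and J. Shen, \emph{Voiculescu's theorem in properly infinite factors}, arXiv:2403.05799.

\bibitem{Hal} P. Halmos, \emph{Ten problems in Hilbert space}, Bull. Amer. Math. Soc. 76 (1970), 887--933.

\bibitem{Kir} E. Kirchberg, \emph{Central sequences in $C^*$-algebras and strongly purely infinite algebras}, in Operator Algebras: The Abel Symposium 2004, Springer, 2006, 175--231.

\bibitem{Shen} J. Shen, \emph{Type $\mathrm{II}_1$ factors with a single generator}, J. Operator Theory 62 (2009), 421--438.

\bibitem{SS} J. Shen and R. Shi, \emph{Reducible operators in non-$\Gamma$ type $\mathrm{II}_1$ factors}, arXiv:1907.00573.

\bibitem{Voi} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. 21 (1976), 97--113.

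\end{thebibliography}
\end{document}
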